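\documentclass[onecolumn,pra,12pt]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\centerline{\LARGE{\textbf{Exact Results for Relativistic Quantum Backflow}}}
\vskip 5mm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\textbf{Abstract}}
We study the largest probability $c_{rbf}(\epsilon)$ that can flow against the momentum of a free Dirac particle in a time $T$, where $\epsilon=\sqrt{4\hbar/mc^2T}$. This function has so far been known through numerical work and an empirical fit. We show that the current of any positive-momentum Dirac wavepacket is an average of Schr\"odinger currents, and prove that $c_{rbf}$ falls strictly with $\epsilon$ from its non-relativistic value $c_{bf}$, as Melloy and Bracken suggested. For every $\epsilon>0$ it is the limit of the largest roots of explicit determinants, with an error bound that decreases factorially. Both limits are then determined. For small $\epsilon$ the correction to $c_{bf}$ is linear and we obtain an exact expression for its coefficient. For large $\epsilon$ the decay is not exponential: $c_{rbf}<1/\pi\epsilon^2$, this bound is asymptotically sharp, and we find the whole of the next term. The optimal wavepacket is shown to be unique and its behaviour at high momentum is derived.

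\vskip 10mm
\section{Introduction}

A free quantum particle whose momentum is certainly positive can, for a while, become more likely to be found to the left of the origin. This effect, known as backflow, was noticed by Allcock \cite{allcock}. Bracken and Melloy \cite{bracken} turned it into an eigenvalue problem and found that the probability transferred is bounded by a pure number $c_{bf}\approx0.04$. More accurate values were computed by Eveson {\it et al} \cite{eveson} and Penz {\it et al} \cite{penz}, and recently Fewster and Kirk-Karakaya \cite{fewster}, who also treated several periods of backflow, arrived at the estimate $0.0384506$. Trillo and co-workers \cite{trillo} have given rigorous bounds on the constant. Paterek and Goussev \cite{paterek} have extended the problem to arbitrary momentum distributions.

Much less is known about the relativistic case. Melloy and Bracken \cite{melloy} showed that for a Dirac particle the constant is replaced by a function $c_{rbf}(\epsilon)$ of one dimensionless parameter, and their numerical results suggested that this function decreases monotonically. Ashfaque, Lynch and Strange \cite{als} computed it for $0.1\leq\epsilon\leq2.5$ and described their data by
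\begin{equation}
c_{rbf}\approx c_{bf}\exp\left[-\frac{4\epsilon}{9}(1-4\alpha\epsilon)\right],
\label{fit}
\end{equation}
with $\alpha$ the fine structure constant. They also approximated the eigenvectors by Airy and Bessel functions. Other work has dealt with the roles of energy and helicity \cite{such}, with other relativistic wave equations \cite{birula} and with a Dirac particle on a ring \cite{paccoia}. To our knowledge equation (\ref{fit}) remains the only formula proposed for $c_{rbf}$, the monotonicity has not been proved, and the behaviour at neither end of the range has been derived.

Here these questions are answered analytically. The tools are standard ones: Wiener-Hopf factorisation \cite{bottcher}, the Cauchy transform method for integrable kernels \cite{iiks}, and contour deformation in the manner of Deift and Zhou \cite{deift}. They become applicable once the flux is written in suitable variables.

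\section{Theory}

The model is that of references \cite{melloy,als}. The Hamiltonian is $\hat H=c\sigma_1\hat p+\sigma_3mc^2$ and the current density is $j=c\Psi^\dagger\sigma_1\Psi$. We label states by their rapidity $\theta$, so that $p=mc\sinh\theta$ and $E=mc^2\cosh\theta$. A normalised wavepacket with positive energy and positive momentum is then
\begin{equation}
\Psi(x,t)=\sqrt{\frac{mc}{2\pi\hbar}}\int_0^\infty g(\theta)
\begin{pmatrix}\cosh(\theta/2)\\ \sinh(\theta/2)\end{pmatrix}
e^{i(px-Et)/\hbar}\,d\theta,\qquad \int_0^\infty|g|^2d\theta=1 .
\end{equation}
We observe the current during $-T/2\leq t\leq T/2$ and put
\begin{equation}
\epsilon=\sqrt{\frac{4\hbar}{mc^2T}},\qquad a=\frac{2}{\epsilon^2},\qquad \tau=\frac{2t}{T}.
\end{equation}
For $g$ of bounded support, substitution gives
\begin{equation}
\frac T2j(0,t)=\frac{a}{2\pi}\int_0^\infty\!\!\int_0^\infty g^*(\theta)g(\theta')\sinh\frac{\theta+\theta'}{2}\;e^{ia\tau(\cosh\theta-\cosh\theta')}\,d\theta\, d\theta' .
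\label{curr}
\end{equation}
Since $\cosh\theta-\cosh\theta'=2\sinh\frac{\theta+\theta'}2\sinh\frac{\theta-\theta'}2$, the flux through the origin is
\begin{equation}
\Delta=\int_{-T/2}^{T/2}j(0,t)\,dt=\langle g,Kg\rangle,\qquad
K(\theta,\theta')=\frac{\sin[a(\cosh\theta-\cosh\theta')]}{2\pi\sinh\frac12(\theta-\theta')} .
\label{flux}
\end{equation}
The maximum backflow $c_{rbf}(\epsilon)$ is minus the infimum of the spectrum of $K$.

We shall change variable several times. Each time the amplitude is multiplied by the square root of the Jacobian, so that the change is unitary. With $r=\epsilon^{-1}\sinh\theta$ the amplitude is called $\eta(r)$, and $K$ becomes the kernel of references \cite{melloy,als}, apart from the convention for its overall sign. Two other variables are more useful.

The first is $\rho=(2/\epsilon)\sinh(\theta/2)$, whose square is the kinetic energy in units of $2\hbar/T$. With amplitude $u(\rho)$, equation (\ref{curr}) reads
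\begin{equation}
\frac T2j(0,t)=\frac1{2\pi}\int_0^\infty\!\!\int_0^\infty u^*(\rho)u(\rho')\,k_\epsilon(\rho,\rho')\,e^{i\tau(\rho^2-\rho'^2)}d\rho\, d\rho',
\qquad k_\epsilon=\frac{\rho b'+\rho'b}{\sqrt{bb'}},
\label{energy}
\end{equation}
where $b=\cosh(\theta/2)=\sqrt{1+\epsilon^2\rho^2/4}$ and $b'$ is the same function of $\rho'$. At $\epsilon=0$ we have $k_0=\rho+\rho'$, and equation (\ref{energy}) is the Schr\"odinger current.

The second is the light-cone variable $z=(e^\theta-1)/\epsilon$, with amplitude $h(z)$. For this
\begin{equation}
K(z,w)=\frac{\sin[\phi(z)-\phi(w)]}{\pi(z-w)},\qquad \phi(z)=\frac{z^2}{1+\epsilon z},\qquad z,w>0 .
\label{cone}
\end{equation}
At $\epsilon=0$ the variables $r$, $\rho$ and $z$ coincide and this is the kernel of Bracken and Melloy, so $c_{rbf}(0)=c_{bf}$. As in the non-relativistic case \cite{penz}, equation (\ref{cone}) expresses $K$ as $1/2i$ times the difference of two unitary conjugates of the Hilbert transform, restricted to the half-line. Hence $\|K\|\leq1$, and equation (\ref{flux}) extends to all wavepackets by continuity.

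\section{Results}

For any $\mu>0$ we write
\begin{equation}
\nu=\frac1{2\pi}\ln\left(1+\frac1\mu\right),\qquad y(X)=\Gamma(1-i\nu)\,U(-i\nu,0,iX),
\label{nu}
\end{equation}
where $U$ is the confluent hypergeometric function of the second kind \cite{dlmf}. We shall prove the following four statements.

(i) For $\epsilon>0$ the function $c_{rbf}(\epsilon)$ is real analytic, its derivative is strictly negative, and
\begin{equation}
0<c_{rbf}(\epsilon)<\min\left(c_{bf},\frac{1}{\pi\epsilon^2}\right).
\label{bounds}
\end{equation}
The maximum backflow is attained by a wavepacket which is unique up to a constant phase.

(ii) For every $\epsilon>0$ the largest positive root $\mu_N$ of the $N\times N$ determinant in equation (\ref{det}) below satisfies
\begin{equation}
|c_{rbf}-\mu_N|\leq\frac{\delta_N(2+\delta_N)}{\pi\epsilon^2},\qquad \delta_N=\frac{a^N}{(2N+1)N!}.
\label{err}
\end{equation}

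(iii) For every $\epsilon>0$, with $\nu$ evaluated at $\mu=c_{rbf}$,
\begin{equation}
\left|\pi\epsilon^2c_{rbf}-J\right|\leq\frac4{\epsilon^4},\qquad J=|y(a)|^2-\frac a\nu|y'(a)|^2 .
\label{closed}
\end{equation}
As $\epsilon\to\infty$,
\begin{equation}
c_{rbf}=\frac1{\pi\epsilon^2}-\frac{2\nu_\infty}{\pi\epsilon^4}\left(1+\left|\ln\frac{2i}{\epsilon^2}+\psi(1-i\nu_\infty)+2\gamma_E-1\right|^2\right)+O\left(\frac{\ln^5\epsilon}{\epsilon^6}\right),
\label{large}
\end{equation}
where $\nu_\infty=\ln(\pi\epsilon^2)/2\pi$, $\psi$ is the digamma function and $\gamma_E$ is Euler's constant. The second term is asymptotic to $-8\ln^3\epsilon/\pi^2\epsilon^4$.

(iv) As $\epsilon\to0$,
\begin{equation}
c_{rbf}=c_{bf}\left[1-\frac{\eta_0(0)^2}{8\pi}\ln\left(1+\frac1{c_{bf}}\right)\epsilon+o(\epsilon)\right],
\label{small}
\end{equation}
where $\eta_0$ is the real normalised eigenvector of maximum non-relativistic backflow, and $\eta_0(0)\neq0$.

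\subsection{The Eigenvalue}

\subsubsection{Comparison of Different Values of $\epsilon$}

Let $\beta=\tanh(\theta/2)=\epsilon\rho/\sqrt{4+\epsilon^2\rho^2}$, which is the ratio of the small to the large component of the spinor. At fixed $\rho$ we have $\epsilon\,\partial_\epsilon\ln b=\beta^2$. The two terms $\rho b'$ and $\rho'b$ in $k_\epsilon$ are in the ratio $\beta:\beta'$. Therefore
\begin{equation}
\epsilon\frac{\partial}{\partial\epsilon}\ln k_\epsilon=\frac{\beta\beta'^2+\beta'\beta^2}{\beta+\beta'}-\frac{\beta^2+\beta'^2}{2}=-\frac12(\beta-\beta')^2 ,
\label{logk}
\end{equation}
and for $0\leq\epsilon_1<\epsilon_2$
\begin{equation}
k_{\epsilon_2}(\rho,\rho')=k_{\epsilon_1}(\rho,\rho')\exp\left[-\frac12\int_{\epsilon_1}^{\epsilon_2}(\beta-\beta')^2\frac{d\epsilon}{\epsilon}\right].
\label{gauss}
\end{equation}

The exponential is an average over phases. To see this, regard $\beta$ as a function of $\epsilon$ on $(\epsilon_1,\epsilon_2)$. It is square integrable with respect to $d\epsilon/\epsilon$, even for $\epsilon_1=0$, because $\beta\leq\epsilon\rho/2$. Let $\beta_n(\rho)$ be its coefficients in a real orthonormal basis. Put $\Theta(\rho)=\sum_n\zeta_n\beta_n(\rho)$, where the $\zeta_n$ are independent standard Gaussian variables and the sum converges in mean square. By Parseval's identity the integral in equation (\ref{gauss}) is the variance of $\Theta(\rho')-\Theta(\rho)$, so the exponential is the mean of $e^{i\Theta(\rho')-i\Theta(\rho)}$. Inserting this in equation (\ref{energy}), for $u$ of bounded support, we find
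\begin{equation}
j_{\epsilon_2}[u](0,t)=\overline{j_{\epsilon_1}[e^{i\Theta}u](0,t)}\qquad\text{for all }t,
\label{mix}
\end{equation}
where the bar denotes the average over $\Theta$. For $\epsilon_1=0$ this says that a Dirac current is an average of Schr\"odinger currents, all with the same distribution of kinetic energy.

Each $e^{i\Theta}u$ is normalised and so has flux at least $-c_{rbf}(\epsilon_1)$. Amplitudes of bounded support are dense, and hence
\begin{equation}
c_{rbf}(\epsilon_2)\leq c_{rbf}(\epsilon_1)\leq c_{bf}.
\label{mono}
\end{equation}
For any fixed $u$ of bounded support the flux is continuous at $\epsilon=0$, which gives $\liminf_{\epsilon\to0}c_{rbf}\geq c_{bf}$. Thus $c_{rbf}\to c_{bf}$ as $\epsilon\to0$.

Next choose a normalised $g$ of bounded support with $\int e^{\theta/2}g\,d\theta=0$ and $\int e^{-\theta/2}g\,d\theta\neq0$. Equation (\ref{curr}) shows that $\Delta/a\to-|\int e^{-\theta/2}g\,d\theta|^2/2\pi$ as $a\to0$. It follows that
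\begin{equation}
c_{rbf}\geq\text{const}\times a>0\qquad\text{for small }a,
\label{lower}
\end{equation}
and by equation (\ref{mono}) $c_{rbf}$ is positive for all $\epsilon$.

\subsubsection{An Exact Equation}

Let $\epsilon>0$ and $\xi=e^\theta=1+\epsilon z$. In this variable the kernel keeps the form (\ref{cone}), with $\phi=\frac a2(\xi+1/\xi)-a$. Multiplying the amplitude by $\exp[\frac{ia}2(\xi-1/\xi)]$ turns it into
\begin{equation}
\frac{e^{ia(\xi-\xi')}-1}{2\pi i(\xi-\xi')}-\frac{e^{-ia(1/\xi-1/\xi')}-1}{2\pi i(\xi-\xi')},\qquad \xi,\xi'>1 .
\end{equation}
We call these two operators on $L^2(1,\infty)$ $S$ and $B$, so that $K$ is unitarily equivalent to $S-B$. The first multiplies the Fourier transform $\hat f(\omega)=\int fe^{-i\omega\xi}d\xi$ by the indicator function of $0<\omega<a$ and restricts the result to $\xi>1$. The second is
\begin{equation}
B=\frac1{2\pi}\int_0^a|v_\omega\rangle\langle v_\omega|\,d\omega,\qquad v_\omega(\xi)=\frac{e^{-i\omega/\xi}}{\xi},\qquad\|v_\omega\|=1 .
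\label{B}
\end{equation}
Both are positive, and $B$ has finite trace $a/2\pi=1/\pi\epsilon^2$. By Weyl's theorem the negative spectrum of $K$ therefore consists of isolated eigenvalues. In particular $-c_{rbf}$ is an eigenvalue. Since $B$ has rank greater than one,
\begin{equation}
c_{rbf}\leq\|B\|<\frac1{\pi\epsilon^2}.
\end{equation}

The operator $S+\mu$ can be factorised for any $\mu>0$. Consider $q(\omega)=(1-a/\omega)^{-i\nu}$ in the lower half-plane, where the argument of $1-a/\omega$ lies in $(-\pi,0)$. Both $q$ and $1/q$ are bounded and analytic there, and $|q|\leq1$. By the Paley-Wiener theorem, multiplication of $\hat f$ by $q$ defines an invertible operator $Q$ on $L^2(1,\infty)$, with $\|Q\|\leq1$. On the real axis $|q|^2=e^{-2\pi\nu}=\mu/(1+\mu)$ for $0<\omega<a$, and $|q|=1$ elsewhere. Hence $Q^\dagger(S+\mu)Q=\mu$, and
\begin{equation}
Q^\dagger(S-B+\mu)Q=\mu-Q^\dagger BQ .
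\label{wh}
\end{equation}

The overlap of $f$ with $e^{-\sigma\xi}$, $\sigma>0$, is $\hat f(-i\sigma)$. It follows that $e^{-\sigma\xi}$ is an eigenfunction of $Q^\dagger$ with eigenvalue $q(-i\sigma)^*=(1+ia/\sigma)^{i\nu}$. The powers $e_j(\xi)=\xi^{-j-1}=\int_0^\infty\sigma^je^{-\sigma\xi}d\sigma/j!$ are therefore mapped to
\begin{equation}
y_j=Q^\dagger e_j=\frac1{j!}\int_0^\infty\sigma^j\left(1+\frac{ia}\sigma\right)^{i\nu}e^{-\sigma\xi}d\sigma=\frac{(-1)^j}{j!}\frac{d^j}{d\xi^j}\frac{y(a\xi)}{\xi}.
\label{yj}
\end{equation}
In the last step we used $\Gamma(1-i\nu)U(1-i\nu,2,Z)=\int_0^\infty e^{-Zs}(1+1/s)^{i\nu}ds$, with the path rotated to the negative imaginary axis, and $ZU(1-i\nu,2,Z)=U(-i\nu,0,Z)$ \cite{dlmf}.

Now replace $v_\omega$ in equation (\ref{B}) by its Taylor polynomial $\sum_{j<N}(-i\omega)^je_j/j!$. This gives an operator $B_N=\sum_{j,k<N}M_{jk}|e_j\rangle\langle e_k|$, for which $Q^\dagger B_NQ=\sum_{j,k<N}M_{jk}|y_j\rangle\langle y_k|$. By equation (\ref{wh}) with $B_N$ in place of $B$, the number $-\mu$ is an eigenvalue of $S-B_N$ exactly when
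\begin{equation}
\det\left[\mu-MR(\mu)\right]=0,\qquad
M_{jk}=\frac{i^{k-j}a^{j+k+1}}{2\pi\,j!\,k!\,(j+k+1)},\qquad R_{jk}=\int_1^\infty y_j^*y_k\,d\xi ,
\label{det}
\end{equation}
where $0\leq j,k<N$. Let $\mu_N$ be the largest positive root, or zero if there is none. Then $|c_{rbf}-\mu_N|\leq\|B-B_N\|$. The Taylor remainder has norm at most $\omega^N/(N!\sqrt{2N+1})$, and the root mean square of this over $0<\omega<a$ is $\delta_N$. So $\|B-B_N\|\leq(a/2\pi)(2\delta_N+\delta_N^2)$, which proves statement (ii).

\subsubsection{The Ultra-relativistic Limit}

The leading matrix elements can be found in closed form. Kummer's equation and the large-argument form $U(-i\nu,0,Z)\sim Z^{i\nu}$ give
\begin{equation}
y''=iy'+\frac\nu Xy,\qquad |y|^2\to|\Gamma(1-i\nu)|^2e^{-\pi\nu}=2\pi\nu\mu,\qquad y'\to0\qquad(X\to\infty).
\end{equation}
From the differential equation,
\begin{equation}
\left(\frac{|y|^2}{X}-\frac{|y'|^2}{\nu}\right)'=-\frac{|y|^2}{X^2},\qquad \left(\im y^*y'\right)'=\tfrac12\left(|y|^2\right)' .
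\end{equation}
The second relation means that $\im y^*y'=\frac12|y|^2-\pi\nu\mu$. Using these in equation (\ref{yj}) we obtain
\begin{equation}
R_{00}=a\int_a^\infty\frac{|y|^2}{X^2}dX=J,\qquad \im R_{01}=-a\left(\tfrac12J-\pi\nu\mu\right),
\label{R}
\end{equation}
with $J$ as in equation (\ref{closed}). Note that $0\leq J\leq1$ because $\|Q\|\leq1$, and that $0<2\pi\nu\mu<1$.

Set $\mu=c_{rbf}$. The left side of equation (\ref{wh}) is then non-negative and has a null vector, so $\mu=\|Q^\dagger BQ\|$. In this paragraph let a bar denote the average over $0<\omega<a$. The norm is at most the trace, and $B\geq(a/2\pi)|\bar v\rangle\langle\bar v|$, so
\begin{equation}
\|Q^\dagger\bar v\|^2\leq\pi\epsilon^2\mu\leq\overline{\|Q^\dagger v_\omega\|^2}.
\label{sandwich}
\end{equation}
Write $v_\omega=e_0+d_\omega$, where $\|d_\omega\|\leq\omega/\sqrt3$ and $\|d_\omega+i\omega e_1\|\leq\omega^2/2\sqrt5$. Each of the outer members of equation (\ref{sandwich}) equals $J+2\re\langle y_0,Q^\dagger\bar d\rangle$ plus a number between $0$ and $a^2/9$. The cross term differs from $a\im R_{01}$ by at most $a^2/3\sqrt5$, and $|a\im R_{01}|\leq a^2/2$ by equation (\ref{R}). As $\frac19+\frac1{3\sqrt5}+\frac12<1$ and $a^2=4/\epsilon^4$, this proves equation (\ref{closed}).

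To expand it, let $\ell=\ln(1/a)\to\infty$. Equation (\ref{lower}) and the upper bound on $c_{rbf}$ show that $\nu=\ell/2\pi+O(1)$. The logarithmic series for $U$ (equation 13.2.9 of reference \cite{dlmf}) gives
\begin{equation}
y(X)=1+\nu X\sum_{k=0}^\infty\frac{(1-i\nu)_k(iX)^k}{k!\,(k+1)!}\left[\ln iX+\psi(1+k-i\nu)-\psi(1+k)-\psi(2+k)\right].
\end{equation}
Here $|(1-i\nu)_k|\leq k!(1+\nu)^k$, and at $X=a$ the square bracket is $O(\ell+k)$, since $|\psi'|\leq\pi^2/6$ when the argument has real part at least one. With $\Lambda=\ln ia+\psi(1-i\nu)+2\gamma_E$ we therefore have
\[
y(a)=1+\nu a(\Lambda-1)+O(a^2\ell^3),\qquad y'(a)=\nu\Lambda+O(a\ell^3),
\]
and so
\begin{equation}
J=1-\nu a\left(1+|\Lambda-1|^2\right)+O(a^2\ell^4).
\end{equation}
Equation (\ref{closed}) now shows that $\pi\epsilon^2\mu=1+O(a\ell^3)$, and hence $\nu=\nu_\infty+O(a\ell^3)$. The derivative of $\nu(1+|\Lambda-1|^2)$ with respect to $\nu$ is $O(\ell^2)$, so replacing $\nu$ by $\nu_\infty$ changes $J$ by $O(a^2\ell^5)$. This is equation (\ref{large}), and statement (iii) is proved.

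\subsection{The Eigenvectors}

In this subsection we use the form (\ref{cone}) and allow any $\epsilon\geq0$. We suppose that $Kh=-\mu h$ with $\mu>0$ and $\|h\|=1$. The kernel is real, so $h$ may be taken to be real.

\subsubsection{Behaviour at High Momentum}

In the plane cut along $[0,\infty)$ define
\begin{equation}
F(z)=\frac1\pi\int_0^\infty\frac{e^{-i\phi(w)}h(w)}{z-w}dw,\qquad \tilde F(z)=F(z^*)^*,\qquad A=e^{i\phi}F,\qquad\tilde A=e^{-i\phi}\tilde F .
\label{F}
\end{equation}
The Schwarz inequality gives $|F|,|\tilde F|\leq(\pi|\im z|)^{-1/2}$. The integral $\int K(z,w)h(w)dw$ is analytic for all complex $z\neq-1/\epsilon$, so the eigenvalue equation continues $h$ analytically to these points, and it takes the form
\begin{equation}
A-\tilde A=-2i\mu h .
\label{AA}
\end{equation}
Because $h$ is analytic, $F$ has continuous values $F_+$ and $F_-$ above and below the cut, and at worst a logarithmic singularity at the origin. The Plemelj formula gives
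\begin{equation}
A_+-A_-=\tilde A_+-\tilde A_-=-2ih .
\label{jump}
\end{equation}
Since $\tilde A_-=A_+^*$, equations (\ref{AA}) and (\ref{jump}) imply, for $z>0$,
\begin{equation}
h=-\frac{\im A_+}{1+\mu},\qquad F_+=\left(1+\frac1\mu\right)F_--\frac1\mu e^{-2i\phi}\tilde F_- .
\label{rh}
\end{equation}

The factor $1+1/\mu=e^{2\pi\nu}$ can be divided out. The function $D=(-z)^{i\nu}$ is bounded above and below in modulus, and $D_\pm=e^{\pm\pi\nu}z^{i\nu}$. So $G=F/D$ satisfies $G_+-G_-=-\Omega_-$, where
\begin{equation}
\Omega=\frac{e^{-2i\phi}\tilde F}{(1+\mu)D}.
\end{equation}
Now $\im\phi(w)=(\im w^2+\epsilon|w|^2\im w)/|1+\epsilon w|^2$, so $|e^{-2i\phi}|\leq1$ in the sector $-\pi/4\leq\arg w\leq0$. We apply Cauchy's formula to $G$ on a keyhole contour round the cut, and swing the integral of $\Omega$ across this sector onto the ray $L$ given by $w=se^{-i\pi/4}$, $s>0$. The large arcs contribute nothing in the limit because of the bound on $F$. The result is
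\begin{equation}
G(z)=\frac1{2\pi i}\int_L\frac{\Omega(w)}{z-w}dw,\qquad |\Omega(se^{-i\pi/4})|\leq\frac{\text{const}}{\sqrt s}\exp\left(-\frac{\sqrt2s^2}{1+\epsilon s}\right).
\label{ray}
\end{equation}
It holds outside the sector, and also for $G_+$ on the positive axis.

For real $z$ and $w$ on $L$ we have $|z-w|\geq|z|/\sqrt2$. Put $C=\int_L\Omega\,dw/2\pi i$ and use $1/(z-w)=1/z+w/[z(z-w)]$. For real $z\neq0$, with $G$ meaning $G_+$ when $z>0$, we get
\begin{equation}
|G|\leq\frac{\text{const}}{|z|},\qquad G=\frac Cz+O(z^{-2}),\qquad G'=-\frac C{z^2}+O(|z|^{-3}).
\label{G}
\end{equation}
By the estimate in equation (\ref{ray}), $C$ and the constants here are bounded uniformly for $0\leq\epsilon\leq1$, provided $\mu$ is bounded away from zero. The first of equations (\ref{rh}) then gives, with the same uniformity, $|h(z)|\leq\text{const}/z$ and
\begin{equation}
h(z)=-\frac{\im\left[Cz^{i\nu}e^{i\phi(z)}\right]}{\sqrt{\mu(1+\mu)}\;z}+O(z^{-2}).
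\label{tail}
\end{equation}

\subsubsection{Uniqueness}

Consider the Wronskian
\begin{equation}
W=A\tilde A'-A'\tilde A=F\tilde F'-F'\tilde F-2i\phi'F\tilde F=2i\mu(Ah'-A'h),
\end{equation}
in which $\phi'=z(2+\epsilon z)/(1+\epsilon z)^2$. The last form and equation (\ref{jump}) show that $W$ has no jump across the cut. Near the origin $A-\pi^{-1}h\ln(-z)$ has no jump and at most logarithmic growth, so it is analytic. Hence $W$ has at most a simple pole there, with residue $-2i\mu h(0)^2/\pi$. The middle form shows that the only other singularity is a pole of order at most two at $z=-1/\epsilon$. Thus $P=z(1+\epsilon z)^2W$ is entire.

The bound on $F$, and Cauchy's estimate for $F'$, give
\[
|P|\leq\text{const}\,(1+|z|)^3\left(|\im z|^{-1}+|\im z|^{-2}\right).
\]
On the circle $|z|=s$ we have $|z^2-s^2|=2s|\im z|$. The maximum principle applied to $(z^2-s^2)^2P$ then shows that $|P|\leq\text{const}\times s^2$ in $|z|\leq s/2$ for large $s$. So $P$ is a polynomial.

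We identify it on the negative axis, where $\tilde F=F^*$ and $|D|=1$. By equation (\ref{G}), as $z\to-\infty$ we have $P=-2i\epsilon|C|^2z+O(1)$ if $\epsilon>0$, and $P\to-4i|C|^2$ if $\epsilon=0$. In both cases
\begin{equation}
P(z)=-2i\left(\mu h(0)^2/\pi+\epsilon|C|^2z\right).
\end{equation}
For $\epsilon>0$ we also have $P(-1/\epsilon)=-2i|F(-1/\epsilon)|^2/\epsilon^2$. Comparing these expressions,
\begin{equation}
\frac{\mu h(0)^2}{\pi}=
\begin{cases}|C|^2+\epsilon^{-2}|F(-1/\epsilon)|^2,&\epsilon>0,\\ 2|C|^2,&\epsilon=0 .\end{cases}
\label{sum}
\end{equation}

If $h(0)=0$ then $C=0$. If $C=0$ then $F=O(z^{-2})$ and $F'=O(|z|^{-3})$ on the negative axis, so $P\to0$ and $W$ vanishes identically. But then $A$ is a constant multiple of $h$ and has no jump, which contradicts equation (\ref{jump}). We conclude that $h(0)\neq0$ and $C\neq0$. Two independent real eigenvectors with the same eigenvalue would have a combination vanishing at the origin, so every negative eigenvalue is simple.

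\subsection{Monotonicity and the Non-relativistic Limit}

From now on $\mu=c_{rbf}(\epsilon)$. In the variable $\rho$ the operator $K$ depends on $\epsilon$ only through the factor $k_\epsilon$. Equation (\ref{logk}) is therefore equivalent to
\begin{equation}
\epsilon\frac{dK}{d\epsilon}=-\frac12\,[\beta,[\beta,K]] .
\label{lind}
\end{equation}
The integrated form of this equation holds between amplitudes of bounded support, and hence in operator norm, since $K$ and $\beta$ are bounded by one. The multiplication operator $\beta$ is bounded and analytic for $|\arg\epsilon|<\pi/4$. As the solution of a linear equation with analytic coefficients, $K$ is analytic for $\epsilon>0$, and so is its simple isolated eigenvalue $-\mu$ \cite{kato}. If $u$ is the normalised eigenvector, the Hellmann-Feynman theorem gives
\begin{equation}
\epsilon\frac{d\mu}{d\epsilon}=\frac12\langle u,[\beta,[\beta,K]]u\rangle=-\langle\beta u,(K+\mu)\beta u\rangle .
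\label{hf}
\end{equation}
The operator $K+\mu$ is non-negative and annihilates only multiples of $u$. Since $\beta$ is a strictly increasing function of $\rho$, the vector $\beta u$ is not such a multiple. So $d\mu/d\epsilon<0$, and together with the results above this proves statement (i).

We next evaluate equation (\ref{hf}) in the variable $z$, in which $\beta=z/(z-z_0)$ with $z_0=-2/\epsilon$. The double commutator has kernel
\[
\frac{z_0^2\,(z-w)\sin[\phi(z)-\phi(w)]}{\pi(z-z_0)^2(w-z_0)^2}.
\]
Writing $z-w=(z-z_0)-(w-z_0)$ gives two equal contributions, each of which factorises into integrals of the type in equation (\ref{F}). We obtain
\begin{equation}
\epsilon\frac{d\mu}{d\epsilon}=\pi z_0^2\im\left[F(z_0)^*F'(z_0)\right].
\end{equation}
For $\epsilon\leq1$ we have $\mu\geq c_{rbf}(1)$, so equation (\ref{G}) holds uniformly. On the negative axis
\[
\im F^*F'=\frac{\nu|G|^2}{z}+\im G^*G'=\frac{\nu|C|^2}{z^3}+O(z^{-4}).
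\]
Hence $d\mu/d\epsilon=-\pi\nu|C|^2/2+O(\epsilon)$. Equations (\ref{G}) and (\ref{sum}) similarly give $\mu h(0)^2=2\pi|C|^2+O(\epsilon)$. Eliminating $C$,
\begin{equation}
\frac{d\mu}{d\epsilon}=-\frac14\nu\mu\,h(0)^2+O(\epsilon).
\label{slope}
\end{equation}

It remains to find the limit of $h(0)$. Choose the sign of $h$ so that $h(0)>0$. Any sequence of values $\epsilon\to0$ has a subsequence along which $h$ converges weakly, to $\eta_0$ say. Since $0\leq\phi'(w)\leq2w$, the kernel (\ref{cone}) is bounded by $\text{const}/(1+w)$, uniformly for $\epsilon\leq1$ and bounded $z\geq0$. So for each $z$ the function $K(z,\cdot)$ converges in $L^2$ to its form at $\epsilon=0$. We know that $\mu\to c_{bf}$, and it follows that $h=-Kh/\mu$ converges at every $z\geq0$ and is uniformly bounded on bounded intervals.

Together with $|h|\leq\text{const}/z$, dominated convergence now shows that $h\to\eta_0$ in norm. Thus $\eta_0$ is a normalised eigenvector of the non-relativistic kernel with eigenvalue $-c_{bf}$, and $h(0)\to\eta_0(0)$. By the previous subsection, applied at $\epsilon=0$, there is only one such eigenvector with $\eta_0(0)\geq0$, and it has $\eta_0(0)\neq0$. The limit is therefore independent of the subsequence. Integrating equation (\ref{slope}) from $\epsilon=0$ gives equation (\ref{small}), which proves statement (iv).

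\section{Discussion}

We can now see what the fit (\ref{fit}) does and does not capture. It is right in having a term linear in $\epsilon$, and equation (\ref{small}) supplies the exact coefficient in place of $4/9$. A correction of order $1/c$, rather than $1/c^2$, is natural in view of the tail (\ref{tail}), which puts a probability of order $\epsilon$ at momenta above $mc$. The fit cannot be continued far beyond the range for which it was made. It grows without limit at large $\epsilon$, and at $\epsilon=20$ it already exceeds the bound (\ref{bounds}). If the term in $\alpha$ is dropped it decays exponentially, whereas the true decay is a power law. In physical units the bound says that the backflow in a time $T$ is less than $mc^2T/4\pi\hbar$, and equation (\ref{large}) shows that this constant cannot be improved.

For $\epsilon>0$ equation (\ref{tail}) shows that at large $r$ the eigenvector behaves as a multiple of $r^{-1}\sin(2r/\epsilon+\nu\ln r+\text{const})$. The $1/r$ envelope is familiar from the non-relativistic numerical work \cite{penz,yearsley}. The logarithm in the phase is absent from the Airy and Bessel trial functions of reference \cite{als}, so these cannot be exact for any choice of parameters, however much of the backflow they recover.

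Equation (\ref{lind}) has the form of a dephasing master equation, with $\ln\epsilon$ in the role of time. Its consequence (\ref{mix}) holds at all times at once. Lower bounds on the time-integrated current of positive-momentum Schr\"odinger states, such as those for several periods of backflow \cite{fewster}, therefore hold for Dirac states as well.

The results also settle the problem of backflow through the plane $x=0$ in three dimensions, for states with positive energy and $p_x>0$. The flux does not couple different transverse momenta ${\bf p}_\perp$. At fixed ${\bf p}_\perp$ the Hamiltonian is $c\alpha_xp_x+m_\perp c^2\Sigma$, where $m_\perp^2=m^2+p_\perp^2/c^2$ and $\Sigma$ is a Hermitian matrix with $\Sigma^2=1$ which anticommutes with $\alpha_x$. This is equivalent to two copies of our model with mass $m_\perp$, and the corresponding $\epsilon$ tends to zero as $p_\perp\to\infty$. By statements (i) and (iv), the supremum of the backflow is exactly $c_{bf}$ for every $T$ and every mass, including zero, and no state attains it.

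Two limitations should be noted. We have not evaluated $\eta_0(0)$, so equation (\ref{small}) gives the slope exactly in terms of the non-relativistic problem but not as a number. Also, we have no elementary formula at intermediate $\epsilon$. Equation (\ref{det}) determines $c_{rbf}$ there to any prescribed accuracy, but the error bound (\ref{err}) becomes small only when $N$ is at least of order $a$.

\section{Conclusions}

The maximum backflow of a free Dirac particle has been shown to decrease strictly from $c_{bf}$ to zero as $\epsilon$ increases, so that on a line relativity always reduces it. Equation (\ref{det}) characterises it for all $\epsilon>0$ with a known error, and equations (\ref{small}) and (\ref{large}) give its behaviour for long and short periods. These results replace the empirical formula (\ref{fit}) by expressions with no adjustable constants. The optimal wavepacket exists, is unique, and has the high-momentum form (\ref{tail}).

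\begin{thebibliography}{99}
\bibitem{allcock} G. R. Allcock, Ann. Phys. {\bf 53}, 311 (1969).
\bibitem{bracken} A. J. Bracken and G. F. Melloy, J. Phys. A {\bf 27}, 2197 (1994).
\bibitem{eveson} S. P. Eveson, C. J. Fewster and R. Verch, Ann. Henri Poincar\'e {\bf 6}, 1 (2005).
\bibitem{penz} M. Penz, G. Gr\"ubl, S. Kreidl and P. Wagner, J. Phys. A {\bf 39}, 423 (2006).
\bibitem{fewster} C. J. Fewster and H. J. Kirk-Karakaya, {\it Repeated quantum backflow and overflow}, arXiv:2505.13184.
\bibitem{trillo} D. Trillo, T. P. Le and M. Navascu\'es, npj Quantum Inf. {\bf 9}, 69 (2023).
\bibitem{paterek} T. Paterek and A. Goussev, {\it General quantum backflow in realistic wave packets}, arXiv:2511.10155.
\bibitem{melloy} G. F. Melloy and A. J. Bracken, Found. Phys. {\bf 28}, 505 (1998).
\bibitem{als} J. Ashfaque, J. Lynch and P. Strange, {\it Relativistic quantum backflow}, arXiv:1903.07618.
\bibitem{such} H.-Y. Su and J.-L. Chen, {\it Quantum backflow in solutions to the Dirac equation of the spin-1/2 free particle}, arXiv:1711.05891.
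\bibitem{birula} I. Bialynicki-Birula, Z. Bialynicka-Birula and S. Augustynowicz, {\it Backflow in relativistic wave equations}, arXiv:2204.10880.
\bibitem{paccoia} V. D. Paccoia, O. Panella and P. Roy, {\it Quantum backflow of a Dirac fermion on a ring}, arXiv:2201.12916.
\bibitem{bottcher} A. B\"ottcher and B. Silbermann, {\it Analysis of Toeplitz Operators}, 2nd ed. (Springer, 2006).
\bibitem{iiks} A. R. Its, A. G. Izergin, V. E. Korepin and N. A. Slavnov, Int. J. Mod. Phys. B {\bf 4}, 1003 (1990).
\bibitem{deift} P. Deift and X. Zhou, Ann. Math. {\bf 137}, 295 (1993).
\bibitem{dlmf} {\it NIST Digital Library of Mathematical Functions}, Sections 13.2, 13.4 and 13.7.
\bibitem{kato} T. Kato, {\it Perturbation Theory for Linear Operators}, 2nd ed. (Springer, 1976), Chapter VII.
\bibitem{yearsley} J. M. Yearsley, J. J. Halliwell, R. Hartshorn and A. Whitby, Phys. Rev. A {\bf 86}, 042116 (2012).
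\end{thebibliography}

\end{document}
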